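\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Low scale inflation with a spectral index fixed by \\
non-abelian discrete gauge symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-abelian discrete gauge symmetry can keep an inflaton light in
supergravity even at very low energy scales. In existing models of this
kind, the spectral index at such scales is either too small or is fitted
with a free parameter. We show that the symmetry can also determine the
shape of the potential. The inflaton follows a curved $F$-flat direction on
which an ordinary soft mass term becomes a fractional power,
$V-V_0\propto|\phi|^{2/5}$. For a general K\"ahler potential, subject only
to inequalities on the parameters, this gives $n=1-3/(4N)$. At
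$V_0^{1/4}=24$~TeV the leading order result is $n=0.969$--$0.974$, in
agreement with current data, where the low scale model of Stewart and Cohn
gives $0.83$--$0.86$. The inflaton need not start near a maximum, and
inflation ends without a phase transition.
\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{inflation} accounts for the smoothness of the universe and
for the origin of its structure, but its energy scale $V_0^{1/4}$ is almost
unknown. A very low scale is attractive because late inflation dilutes
unwanted relics \cite{late}, and because it brings inflation close to
accessible particle physics.

A low scale model faces two difficulties. First, slow roll needs
$|V''/V|\ll1$, while supergravity generically contributes terms of order one
\cite{eta}. (We use units with
$M_{\rm Pl}=2.4\times10^{18}\,{\rm GeV}=1$.) Second, the spectral index is
measured to be \cite{data}
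\be\label{data}
n=0.9682\pm0.0032\quad\mbox{(CMB)},\qquad
n=0.9728\pm0.0029\quad\mbox{(CMB+BAO)}.
\ee
For $V_0^{1/4}$ of tens of TeV, observable scales leave the horizon only
$N\simeq24$--$29$ $e$-folds before inflation ends. A prediction of the form
$n=1-c/N$ therefore needs $c\simeq0.7$--$0.9$, which is smaller than the
familiar small field models provide.

The approaches closest to ours are the following.

Non-abelian discrete gauge symmetries \cite{CS,SC}: Stewart and Cohn made
the inflaton a pseudo-Nambu-Goldstone boson of an accidental symmetry that
follows from a discrete gauge group. This removes the first difficulty.
Their fast exit, slow exit and mutated models give $n>1$, $n=1-4/N$ and
$n=1-3/(2N)$. The slow exit model reaches about 20~TeV, where they found its
index unacceptable. They suggested that this limitation need not be general.

Hybrid natural inflation \cite{RG1,RG2,RGV}: Ross and Germ\'an used the same
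protection with $V=V_0[1+a\cos(\phi/f)]$ and reached scales close to the
electroweak scale. Here $1-n\simeq2a/f^2$ is fitted by choosing a messenger
mass. At low scales the inflaton must also lie very near the maximum.
Equations (19) and (25) of Ref.~\cite{RG2} give
$\phi/f\simeq3\times10^{-18}$ at 24~TeV, and an earlier thermal era is
proposed to put it there.

Collective and twin symmetries \cite{little,twin}: These control the
radiative corrections from the hybrid exit. The non-supersymmetric model of
Ref.~\cite{twin} reaches a Hubble parameter of about $10^7$~GeV, again with
a fitted tilt.

Generalized mutated hybrid inflation \cite{mutated,LS}: A second field is
dragged along by the inflaton and generates its potential. In the class
studied by Lyth and Stewart \cite{LS}, $c>1$ whenever $n$ depends on $N$
alone.

Logarithmic potentials \cite{DSS,EGNP}: These give $c=1$. The low scale
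$D$-term model of Ref.~\cite{EGNP} is insensitive to the initial field value
and includes reheating. Its gauge coupling is proportional to the Hubble
parameter and is below $10^{-8}$. At 24~TeV, $c=1$ falls at least
$2.5\sigma$ below the second value in Eq.~(\ref{data}).

In this paper we construct a supergravity model in which one discrete gauge
group protects the inflaton mass and also enforces
\be\label{main}
n=1-\frac{3}{4N}.
\ee
All operators allowed by the symmetry are included, no couplings are required
to cancel, and no continuous parameter is adjusted to the tilt. To our
knowledge this is the first symmetry protected model of low scale inflation
that predicts $c<1$. As in Ref.~\cite{SC}, we treat inflation and its exit,
and do not build a reheating sector.

Section~\ref{review} collects standard formulae, and Section~\ref{idea}
explains the mechanism. The model is solved in Section~\ref{model} and
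compared with the data in Section~\ref{obs}. Section~\ref{con} discusses
its limitations. The Appendix defines the group and classifies the allowed
operators.

\section{Review of low scale inflation in supergravity}\label{review}

Suppose that an $R$ symmetry requires $W=\sum_I Y_IF_I(z)+\ldots$, where the
fields $z$ are $R$-neutral and the omitted terms contain at least two
$R$-charged fields. The $R$-charged fields can consistently be set to zero.
Then $W=0$, and the supergravity potential is exactly
\be\label{sugra}
V=e^KK^{I\bar J}F_I\bar F_J .
\ee
If one $F_I$ is nearly a constant $M^2$, then $V_0=M^4=3H^2$. Expanding the
prefactor gives each unprotected scalar a mass squared of order $M^4$, of
either sign \cite{eta}.

Consider a canonical real field $s$ rolling towards zero in
$V=V_0+As^p$, with $Ap>0$, $p<2$ and $V_0$ dominant. The slow-roll number of
$e$-folds is $N=\int V\,ds/V'=V_0s^{2-p}/[Ap(2-p)]$. The amplitude and index
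of the curvature perturbation are
\be\label{power}
{\cal P}^{1/2}=\frac{H}{2\pi}\,\frac{(2-p)N}{s},\qquad
n=1-\frac{2(1-p)}{2-p}\,\frac1N .
\ee
Thus $0<c<1$ corresponds to $0<p<1$. The relation between $1/N$ laws and
potentials is discussed in Ref.~\cite{classes}, and potentials of the form
$V_0+As^p$ have been studied phenomenologically \cite{Ahmed}. The observed
${\cal P}=2.1\times10^{-9}$ implies $s\sim10^5H$.

If matter domination lasts from the end of inflation until reheating at
temperature $T_R$, the scale $k=0.05\,{\rm Mpc}^{-1}$ leaves the horizon
\cite{Planck}
\be\label{Nstar}
N_*\simeq61.5+\tfrac23\ln M+\tfrac13\ln T_R
\ee
$e$-folds before the end of inflation.

\section{The idea}\label{idea}

We take the protection of the inflaton from Refs.~\cite{CS,SC}. Let $\Phi$
be a doublet of a finite group whose only quadratic invariant is $|\Phi|^2$.
The leading terms then have an accidental U(2) symmetry. If $|\Phi|$ is
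fixed at $\Phi_0\ll1$, quartic terms in the K\"ahler potential give the
direction of $\Phi$ a mass squared of only $\Phi_0^2V_0$. Near
$\Phi=(\Phi_0,0)$ this direction is described by the complex field
$\phi=\Phi_1\Phi_2/\Phi_0$.

Now let $F$-terms tie $\phi$ to an unprotected field $\psi$ through
$\phi\propto\psi^w$. Where $|\phi|\gg|\psi|$, the kinetic energy is carried
by $\phi$. The slope comes from the soft mass of $\psi$:
\be
V-V_0=m^2|\psi|^2\propto|\phi|^{2/w},\qquad c=\frac{w-2}{w-1}.
\ee
The unknown supergravity mass $m$ affects the amplitude but drops out of the
tilt. Flattening by heavy fields or by a field dependent kinetic term is
well known in large field inflation \cite{flatten}, and the use of a dragged
field goes back to Ref.~\cite{mutated}.

The problem is to enforce $w>2$ at a low scale. The obvious choice,
$F=\psi^w-{\rm const}\times\phi$, holds against the soft mass only if
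$|\psi^w|^2\gg m^2|\psi|^2$. With $m\sim H$, $|\psi|\lesssim10^5H$ and
$w\geq3$, this requires $H\gg10^{-10}$. Planck suppressed constraints among
the small fields are therefore ineffective below
$V_0^{1/4}\sim10^{13}$~GeV. Only quadratic constraints are strong enough.

A high power can nevertheless be built from quadratic constraints if some
fields \emph{decrease} as $\phi$ increases. Up to coefficients, we impose
\be\label{chain}
\psi\chi=\mu^2,\qquad \psi\xi=\chi^2,\qquad \phi\,\xi=\psi^2 .
\ee
These give $\chi\propto\psi^{-1}$, $\xi\propto\psi^{-3}$ and
$\phi\propto\psi^5$, so $c=3/4$. During slow roll $\chi$ and $\xi$ are small
and their soft masses matter little. As $\phi$ approaches zero, $\xi$ grows
and can cancel $V_0$. The same constraints therefore supply the exit.

\section{A fractional power model}\label{model}

Table~\ref{fields} gives the field content. The non-abelian group
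$\Sigma(2L^2)=({\bf Z}_L\times{\bf Z}_L)\rtimes{\bf Z}_2$, with $L$ odd and
$L\geq73$, is defined in the Appendix. The linear anomaly conditions are
checked there.

\begin{table}[h]
\begin{tabular}{|c|ccc|cccc|ccccc|}
\hline
&$\Phi$&$\Upsilon$&$\Xi$&$\psi$&$\chi$&$\xi$&$S$&$X$&$Z$&$Y_1$&$Y_2$&$Y_3$\\
\hline
$\Sigma(2L^2)$&${\bf2}_{16,0}$&${\bf2}_{14,30}$&${\bf1}_{-30}$
&${\bf1}_{8}$&${\bf1}_{4}$&${\bf1}_{0}$&${\bf1}_{3}$
&${\bf1}_{0}$&${\bf1}_{-9}$&${\bf1}_{-12}$&${\bf1}_{-8}$&${\bf1}_{-16}$\\
${\bf Z}_3$&0&1&2&2&0&1&2&0&0&1&0&2\\
${\bf Z}_5^R$&0&3&4&0&0&0&0&2&2&2&2&2\\
\hline
\end{tabular}
\caption{\label{fields}Chiral fields and their discrete gauge charges. The
superpotential has $R$ charge 2.}
\end{table}

Write $P=\Phi_1\Phi_2$. Apart from terms shown in the Appendix to be
negligible, the symmetries allow only
\be\label{W}
W=\lambda\,\Xi\,(\Phi_1\Upsilon_1+\Phi_2\Upsilon_2)+X(M^2-h\xi^3)
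+\kappa ZS^3+\sum_{i=1}^3Y_iF_i ,
\ee
where
\be\label{F}
F_1=\alpha_1\psi\chi-\beta_1S^4,\qquad
F_2=\alpha_2\psi\xi-\beta_2\chi^2,\qquad
F_3=\alpha_3P\xi-\beta_3\psi^2 .
\ee
Field rephasings make all the couplings positive. We will write
$F_i=A_i-B_i$ for the two terms of each constraint.

For a general K\"ahler potential with coefficients of order one, the Appendix
reduces Eq.~(\ref{sugra}) to
\begin{align}
V={}&M^4+V_\Phi(|\Phi|)+c_KM^4|P|^2+\kappa^2|S|^6-c_SM^4|S|^2
+\sum_i|F_i|^2\nonumber\\
&+M^4\left(c_\psi|\psi|^2-c_\chi|\chi|^2-c_\xi|\xi|^2\right)
-hM^2\left(\xi^3+{\rm c.c.}\right).\label{V}
\end{align}
The coefficients $c_K,c_S,c_\psi,c_\chi,c_\xi$ are of order one. We assume
that they, and the soft masses squared of the $R$-charged scalars, are
positive at the relevant renormalization scales. The $R$-charged scalars are
then stable at zero.

Following Ref.~\cite{SC}, we also assume that the running caused by the U(2)
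symmetric coupling $\lambda$ gives $V_\Phi$ a minimum at
$|\Phi|=\Phi_0\ll1$, and that $|\Phi|$ has settled there. Constant
corrections of relative order $\Phi_0^2$ are absorbed into the parameters.

The field $S$ has its minimum at $|S|^4=c_SM^4/(3\kappa^2)$, with radial
mass squared $4c_SM^4$. It generates the scale in Eq.~(\ref{chain}),
\be\label{mu}
\mu^2\equiv\beta_1|S|^4=\beta_1c_S\,H^2/\kappa^2 .
\ee
Hence $S=O(M)$, while $\psi,\chi,\xi=O(M^2)$. The latter fields displace $S$
by a negligible fraction, of order $|\psi/S|^2$. The phases of $S$ and of the
large component of $\Phi$ can be removed by accidental U(1) symmetries. Their
fluctuations, of order $H/|S|$ and $H/\Phi_0$, are also negligible.

\subsection{The valley}\label{valley}

First set $h=0$, and minimize over $z_j=(\psi,\chi,\xi)$ at fixed $P$. The
ratios of the terms in the constraints are
$A_i/B_i\propto\prod_jz_j^{E_{ij}}$, with
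\be\label{E}
E=\begin{pmatrix}1&1&0\\1&-2&1\\-2&0&1\end{pmatrix},\qquad\det E=-5 .
\ee
Since $E$ is invertible, the three phases can align every $A_i$ with $B_i$,
which minimizes every $|F_i|$. We can thus take all fields to be positive.
With $U_j=c_jM^4|z_j|^2$, the conditions $z_j\,\partial V/\partial z_j=0$ are
\begin{align}
F_1A_1+F_2A_2-2F_3B_3+U_\psi&=0,\nonumber\\
F_1A_1-2F_2B_2-U_\chi&=0,\label{stat}\\
F_2A_2+F_3A_3-U_\xi&=0.\nonumber
\end{align}
Along the resulting valley only the explicit dependence on $P$ contributes to
the slope, so $P\,dV/dP=2c_KM^4P^2+2F_3A_3$. Let $r_i=B_i/A_i>0$. The last
two conditions give $F_2A_2=U_\xi-F_3A_3$ and $F_1A_1=2r_2F_2A_2+U_\chi$.
Substituting these in the first, we find
\be\label{slope}
\frac P2\frac{dV}{dP}=c_KM^4P^2+
\frac{U_\psi+U_\chi+(1+2r_2)U_\xi}{1+2r_2+2r_3}>0 .
\ee

This identity does not assume that the $F_i$ are small. The potential along
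the valley therefore increases monotonically with $|\Phi_1\Phi_2|$, wherever
Eq.~(\ref{V}) applies. The neglected $h$ term is small at horizon exit and
falls off at larger $P$, as $\xi$ does. For sufficiently large $L$,
Eq.~(\ref{V}) holds on the whole sphere $|\Phi|=\Phi_0$; see
Eq.~(\ref{Lglobal}). In that case every initial direction of $\Phi$ in the
valley, except $|\Phi_1|=|\Phi_2|$, rolls towards $\Phi_2=0$ or to the gauge
equivalent $\Phi_1=0$.

Equations~(\ref{stat}) also show how well the constraints hold. When $U_\psi$
dominates and $r_i\simeq1$, they give
$F_iA_i=(-2,-1,1)\,U_\psi/5$. Since $1-r_i=F_i/A_i$, the condition is
\be\label{stiff}
|1-r_i|\simeq\frac{c_\psi M^4}{5}
\left(\frac{2}{\alpha_1^2|\chi|^2},\ \frac{1}{\alpha_2^2|\xi|^2},\
\frac{1}{\beta_3^2|\psi|^2}\right)\ll1 .
\ee
The valley is then the complex curve $F_i=0$. With $\phi=P/\Phi_0$, it is
parametrized by
\be\label{curve}
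\phi=\psi_0t^5,\qquad\psi=\psi_0t,\qquad
\chi=\sqrt{\frac{\alpha_2\rho}{\beta_2}}\,\frac{\psi_0}{t},\qquad
\xi=\frac{\rho\,\psi_0}{t^3},
\ee
where
\be\label{psi0}
\rho=\frac{\beta_3}{\alpha_3\Phi_0},\qquad
\psi_0^2=\frac{\mu^2}{\alpha_1}\sqrt{\frac{\beta_2}{\alpha_2\rho}} .
\ee

Because $\det E\neq0$, all three complex directions normal to the curve are
massive. We take $\alpha_1\sim\alpha_2\sim\beta_2$ to be much larger than
$\alpha_3\Phi_0$ and $\beta_3$. Two of the masses are then of order
$\alpha_1|\psi|$. The third is the norm of the gradient of $F_3$ within the
surface $F_1=F_2=0$,
\be\label{mperp}
m_\perp^2=\beta_3^2|\psi|^4\left(\frac1{|\phi|^2}
+\frac{25}{|\psi|^2+|\chi|^2+9|\xi|^2}\right).
\ee

For $m_\perp\gg H$ the motion stays on the curve. Put $t=e^{u+i\theta}$ and
restore $h$. The kinetic energy is $G(\dot u^2+\dot\theta^2)$, with
\be
G=25|\phi|^2+|\psi|^2+|\chi|^2+9|\xi|^2 .
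\ee
Defining $D=c_\psi|\psi|^2+c_\chi|\chi|^2+3c_\xi|\xi|^2$, we have
\begin{align}
\partial_uV&=2M^4D+10c_K\Phi_0^2M^4|\phi|^2+18hM^2|\xi|^3\cos9\theta,
\label{Vu}\\
\partial_\theta V&=18hM^2|\xi|^3\sin9\theta .\label{Vth}
\end{align}

\subsection{Slow roll}\label{slow}

For small $\rho$, $\Phi_0$ and $h$ there is a range of $|t|$ in which
$G\simeq25|\phi|^2$ and $\partial_uV\simeq2c_\psi M^4|\psi|^2$. In this range
$\phi$ is canonically normalized and
\be
V=M^4\left(1+c_\psi\psi_0^{8/5}|\phi|^{2/5}\right).
\ee
The slow-roll equation $dN/du=2GM^4/\partial_uV$ integrates to
\be\label{N}
N=\frac{25}{8c_\psi}\,|t|^8 .
\ee
Using Eq.~(\ref{power}) with $s=\sqrt2|\phi|$ and $p=2/5$, together with
Eqs.~(\ref{mu}) and (\ref{psi0}), we obtain
\be\label{amp}
{\cal P}^{1/2}=\frac{2\sqrt2}{5\pi}\frac{NH}{|\phi|}
=0.37\,\kappa\,\frac{N^{3/8}}{c_\psi^{5/8}}
\left(\frac{\alpha_1}{\beta_1c_S}\right)^{1/2}
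\left(\frac{\alpha_2\rho}{\beta_2}\right)^{1/4}.
\ee
The scale $M$ has cancelled. The observed amplitude thus fixes $\kappa$ and
leaves the energy scale free. Since ${\cal P}\propto N^{3/4}$,
\be\label{result}
n=1-\frac3{4N},\qquad\frac{dn}{d\ln k}=-\frac{3}{4N^2}=-\frac43(1-n)^2 .
\ee
Gravitational waves are negligible.

As an example, take all five coefficients $c_K,\ldots,c_\xi$ equal to one, and
\be\label{example}
\begin{gathered}
\alpha_1=\alpha_2=\beta_2=0.2,\qquad\alpha_3=\beta_1=1,\\
\Phi_0=10^{-2},\qquad\beta_3=5\times10^{-4},\qquad h=10^{-3}.
\end{gathered}
\ee
Then $\rho=0.05$. At $N=25$ we have $|t|=t_*=8^{1/8}=1.30$. The amplitude
requires $\kappa=1.8\times10^{-4}$, and
\be\label{values}
(|\phi|,|\psi|,|\chi|,|\xi|)=
(9.8\times10^4,\ 3.5\times10^4,\ 4.6\times10^3,\ 6.1\times10^2)\,H .
\ee
The largest entry in Eq.~(\ref{stiff}) is $2\times10^{-3}$.
Equation~(\ref{mperp}) gives $m_\perp\simeq87H$ at this point, and
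$m_\perp>50H$ at all smaller $|t|$.

\subsection{Corrections}\label{corr}

Suppose that an extra term multiplies the slope by $1+\epsilon$, with
$\epsilon\propto|t|^j\propto s^{j/5}$. Since the leading slope is
$V'\propto s^{-3/5}$, the curvature $V''$ is multiplied by
$1+(1-j/3)\epsilon$. At fixed $t$, therefore,
\be
\delta n=\frac{(j-3)\,\epsilon}{4N}.
\ee
Table~\ref{corrections} applies this to each remaining term in
Eq.~(\ref{Vu}), and to the largest departure from $F_i=0$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
Source&$\epsilon$&$j$&$|\delta n|$\\
\hline
K\"ahler term for $\Phi$&$\frac85c_K\Phi_0^2N$&8&$2\times10^{-4}$\\
Mass of $\chi$&$c_\chi|\chi|^2/(c_\psi|\psi|^2)$&$-4$&$1.2\times10^{-3}$\\
Mass of $\xi$&$3c_\xi|\xi|^2/(c_\psi|\psi|^2)$&$-8$&$1\times10^{-4}$\\
Cubic term&$9h|\xi|^3\cos9\theta/(c_\psi M^2|\psi|^2)$&$-11$
&$\leq1.4\times10^{-4}$\\
$F_3\neq0$&$O(1-r_3)$&$-2$&$O(10^{-4})$\\
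\hline
\end{tabular}
\caption{\label{corrections}Tree level corrections to the spectral index.
The last column is for Eq.~(\ref{example}) at $N=25$.}
\end{table}

If we vary $\Phi_0$, $\beta_3$ and $h$ in the example at fixed ${\cal P}$,
each correction stays within the observational error of $0.003$ for
\be\label{window}
\Phi_0\lesssim0.04,\qquad10^{-4}\lesssim\beta_3\lesssim0.1\,\Phi_0,\qquad
h\lesssim0.02\,(0.05/\rho)^3 .
\ee
The kinetic energy of $\psi$ is a fraction $1/(8c_\psi N)$ of the total. Like
the next order of the slow-roll expansion, it changes $n$ at order $1/N^2$.

For supersymmetric masses ${\cal M}_a$ much larger than the soft masses
$m_a$, the one-loop potential is
\be
V_1=\frac1{16\pi^2}\sum_am_a^2{\cal M}_a^2
\left(\ln\frac{{\cal M}_a^2}{Q^2}-1\right),
\ee
where $Q$ is the renormalization scale. The mass $\lambda|\Phi|$ contributes
only to $V_\Phi$. The entry $\alpha_3P$ of the mass matrix renormalizes $c_K$
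by an amount of order $\alpha_3^2|\ln{\cal M}_a^2|/(16\pi^2)$. This is at
most of order one, and so is already covered by Table~\ref{corrections}.

The masses of order $\alpha_1|\psi|$ make the soft mass and normalization of
$\psi$ run. The holomorphic constraints are not renormalized, so
$U_\psi\propto|t|^{2+\gamma}$ with $\gamma=O(\alpha_1^2/4\pi^2)$. Putting
$p=(2+\gamma)/5$ in Eq.~(\ref{power}) gives $\delta n=5\gamma/(32N)$, which
is below $10^{-4}$ in the example. Mass splittings due to the $F_i$ give
effects smaller by a further factor $1-r_i$, and the cubic term shifts
$c_\xi$ at order $h^2$. Fields with masses of order $H$ contribute $O(H^4)$,
to be compared with $U_\psi\simeq4\times10^9H^4$.

\subsection{Exit}\label{exit}

Slow roll fails when $N$ in Eq.~(\ref{N}) falls to about one. By then the
$c_K$ term is negligible. Equations~(\ref{Vu}) and (\ref{Vth}) show that a
stationary point must have $\cos9\theta=-1$ and $9h|\xi|^3=M^2D$. The angular
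mass squared at such a point is
\be
\frac{\partial_\theta^2V}{2G}=-\frac{9M^4D}{G}<0 ,
\ee
which is about $-14H^2$ in the example. There is thus no local minimum in
which the fields could be trapped. Apart from trajectories that end on these
saddles, $\xi$ grows until it cancels the vacuum energy at $\xi^3=M^2/h$.
Once $hM^2|\xi|^3\gg\mu^4$, the energy in the constraints is too small to
affect its motion.

All the $R$-neutral fields are non-zero throughout inflation, so the exit
breaks no symmetry. It involves none of the defect formation or the spike in
the spectrum associated with a hybrid critical point \cite{spike}.

Write the true number of remaining $e$-folds as $N+\Delta N$. If fields are
measured in units of $M^2$ and time in units of $M^{-2}$, then $M$ drops out
of the equations of motion while $|\xi|^3\ll M^2/h$. The final stage obeys
$\ddot\xi\simeq3hM^2\xi^2$, whose solution
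$\xi=2/[hM^2(\tau_{\rm e}-\tau)^2]$ diverges at a finite time
$\tau_{\rm e}$. Hence $\Delta N$ does not grow as the scale is lowered. This
is the purpose of the cubic term: a mass term alone would give
$\Delta N\propto\ln(1/M)$.

We only estimate the value of $\Delta N$. In the example, the slope of the
cubic term matches that of $U_\psi$ at $t_h=10^{-3/11}t_*=0.69$. Before this,
friction dominated motion has $dN/du=G/D\leq25|t|^8+3$. This adds at most
$3\ln(t_*/t_h)=1.9$ to Eq.~(\ref{N}). The runaway from
$|\xi(t_h)|=4\times10^3H$ takes a time
$(2/hM^2|\xi|)^{1/2}\simeq0.5/H$. We therefore expect $\Delta N\lesssim3$,
unless $\theta$ is very close to a saddle direction.

The phase $\theta$ is light during slow roll, and contributes to the
curvature perturbation through $\Delta N(\theta)$. The fields $u$ and
$\theta$ have equal fluctuations, and $\partial N/\partial u=8N$. The
$\delta N$ formula \cite{SS} then gives a fractional contribution
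$(\partial_\theta\Delta N/8N)^2$ to ${\cal P}$. For
$\partial_\theta\Delta N\sim9$ this is $2\times10^{-3}$.

\subsection{Vacuum supersymmetry breaking}\label{vac}

A realistic theory also contains a hidden sector that breaks supersymmetry
today, and a constant $m_{3/2}$ in the superpotential. We assume that this
sector is neutral under $\Sigma(2L^2)\times{\bf Z}_3$, that it couples to our
fields with gravitational strength, and that $m_{3/2}^2\ll M^4$. Thus $M$
should be at least a few times the present scale of supersymmetry breaking.

The hidden sector adds masses squared of order $m_{3/2}^2$, and terms of
order $m_{3/2}y_i$, where $y_i=Y_iA_i$. The $F$-terms of $\psi$, $\chi$ and
$\xi$ contribute $\sum_j|(E^Ty)_j|^2/|z_j|^2$. Since $E$ is invertible,
eliminating the $y_i$ leaves terms of order $m_{3/2}^2|z_j|^2$. These only
make small changes to the $c_j$, on which Eq.~(\ref{result}) does not depend.

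A displacement of $X$ is more dangerous, because it generates a quartic term
that can stop $\xi$. The same issue arises in new inflation with this type of
superpotential \cite{new}. We use the standard remedy \cite{Kitano} of a term
$-|X|^4/(4\Lambda^2)$ in $K$. It can come from heavy fields neutral under
$\Sigma(2L^2)\times{\bf Z}_3$, whose renormalizable couplings to our fields
can involve only $X$. Then
\be
V\supset\left(\frac{M^4}{\Lambda^2}+9h^2|\xi|^4\right)|X|^2
-2m_{3/2}M^2(X+\bar X)\ \longrightarrow\
-\frac{4m_{3/2}^2M^4}{M^4/\Lambda^2+9h^2|\xi|^4}
\ee
on eliminating $X$. Put $x^2=3h\Lambda|\xi|^2/M^2$. The ratio of the slope of
this term to the cubic slope $6hM^2|\xi|^2$ is
\be
8\sqrt3\,\frac{x}{(1+x^4)^2}\,\frac{m_{3/2}^2}{M^4}\,
\frac{h^{1/2}\Lambda^{7/2}}{M}
<7\,\frac{m_{3/2}^2}{M^4}\,\frac{h^{1/2}\Lambda^{7/2}}{M}.
\ee
The exit is therefore unaffected if $\Lambda\lesssim M^{2/7}$. For
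$M=10^{-14}$ this means $\Lambda\lesssim2\times10^{14}$~GeV.

\section{Comparison with observation}\label{obs}

Table~\ref{compare} evaluates Eq.~(\ref{Nstar}) for all reheating
temperatures between the nucleosynthesis limit, $T_R\simeq5$~MeV, and instant
reheating, $T_R\simeq0.35M$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&&This paper&Logarithmic&Mutated \cite{SC}&Slow exit \cite{SC}\\
$V_0^{1/4}$&$N_*$&$c=3/4$&$c=1$&$c=3/2$&$c=4$\\
\hline
24 TeV&24.1--28.9&0.969--0.974&0.959--0.965&0.938--0.948&0.83--0.86\\
240 TeV&25.7--31.2&0.971--0.976&0.961--0.968&0.942--0.952&0.84--0.87\\
2.4 PeV&27.2--33.5&0.972--0.978&0.963--0.970&0.945--0.955&0.85--0.88\\
\hline
\end{tabular}
\caption{\label{compare}The leading order index $n=1-c/N_*$ for
$M=10^{-14}$, $10^{-13}$ and $10^{-12}$.}
\end{table}

All our entries are within $2\sigma$ of the CMB+BAO value in
Eq.~(\ref{data}). At 24~TeV the whole range is also within $2\sigma$ of the
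CMB value. Each $e$-fold spent in the exit lowers $n$ by about $0.001$, so
that $\Delta N=3$ would change the first row to $0.964$--$0.971$. This is our
largest theoretical uncertainty, and it is comparable to the present
observational error.

The predicted running is $dn/d\ln k\simeq-10^{-3}$. Its sign distinguishes
the model from hybrid natural inflation with $f\ll1$, in which the running is
positive \cite{RGV}.

\section{Discussion and Conclusions}\label{con}

A discrete gauge symmetry can determine the shape of an inflaton potential as
well as keep it flat. In our model it enforces three quadratic constraints,
and these turn a generic supergravity mass term into $|\phi|^{2/5}$. The
resulting index agrees with observation at the scale where the model of
Ref.~\cite{SC} failed. We do not reach a lower scale than Ref.~\cite{RG2}.
The gain over that work is that the tilt is derived, and that the inflaton
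needs no special starting point.

The construction has costs. It uses fourteen chiral fields, a large finite
group, and three superpotential couplings ($\beta_3$, $h$ and $\kappa$) of
order $10^{-4}$--$10^{-3}$. These small values, like $M$, are stable under
radiative corrections but are not explained. One is fixed by the amplitude,
and the others need only lie in a range. The exponent 5 is a discrete choice
of representations, made with the data in view.

We have not supplied a cosmology after inflation. In the vacuum, $\xi$ has
mass $m_\xi=3h^{1/3}M^{4/3}$. A decay rate of order
$m_\xi^3/(8\pi\langle\xi\rangle^2)$ would give $T_R\sim h^{5/6}M^{4/3}$. In
our example this is about 40~MeV at 240~TeV, but only 2~MeV at 24~TeV. The
lowest scale would therefore need $h$ near its upper limit, or a faster decay
channel. Baryogenesis and the later evolution of the light fields in $\Phi$
and $S$ depend on sectors that we have not specified, and may constrain a
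complete model further.

\section*{Appendix}

\subsection*{The group and its anomalies}

The group $\Sigma(2L^2)$ \cite{groups} is generated by $g_1$, $g_2$ and
$\sigma$. With $\omega=e^{2\pi i/L}$, they act on ${\bf2}_{a,b}$ as
\be
g_1=\begin{pmatrix}\omega^a&0\\0&\omega^b\end{pmatrix},\qquad
g_2=\begin{pmatrix}\omega^b&0\\0&\omega^a\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\ee
On ${\bf1}_q$ they act as $g_1=g_2=\omega^q$ and $\sigma=1$.

As in Ref.~\cite{SC}, we impose the linear anomaly conditions, which are the
ones insensitive to the heavy spectrum \cite{anomaly}. The $g_1$ charges in
Table~\ref{fields} sum to $16+44-30+15-45=0$, and so do the $g_2$ charges.
There are two doublets, so $\det\sigma=1$. The ${\bf Z}_3$ charges sum to 12.
The $R$ charges of the fermions sum to 6, and adding the gravitino's $-21$
gives a multiple of 5. Any further sectors must preserve these conditions.

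\subsection*{Holomorphic invariants}

First treat $g_1$ and $g_2$ as generating continuous U(1) symmetries. We
return to finite $L$ below. Invariance under $g_1g_2^{-1}$ and $\sigma$
implies that Eq.~(\ref{sugra}) depends on $\Phi$ only through $|\Phi|^2$, $P$
and $\bar P$.

The fields $(P,\psi,\chi,S,\xi)$ have the non-negative charges
$q=(16,8,4,3,0)$. Up to factors of $\xi^3$, the complete list of monomials
that can multiply a field of $R$ charge 2 is therefore
\be
\begin{gathered}
X:\ 1;\qquad Z:\ S^3;\qquad Y_1:\ \psi\chi,\ S^4,\ \chi^3\xi^2;\qquad
Y_2:\ \psi\xi,\ \chi^2;\\
Y_3:\ P\xi,\ \psi^2,\ \psi\chi^2\xi^2,\ \chi^4\xi,\ \chi S^4\xi^2 .
\end{gathered}
\ee
The monomials omitted from Eq.~(\ref{W}) are smaller than those kept by a
factor $O(M^6)$.

The only term quadratic in $R$-charged fields has the form $\Xi\Upsilon$. A
term $X\Upsilon Y_I$ would give a large mass mixing, but it is forbidden. The
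combination $\Phi_a\Upsilon_a$ has charge 30, which no field of $R$ charge 2
can cancel.

\subsection*{Non-holomorphic invariants}

We count powers of $M$ near the valley. The field $S$ has order 1, and
$\psi,\chi,\xi$ have order 2. The functions $F_X$, $F_Z$ and $F_i$ have orders
2, 3 and 4. We need $V$ through order 8, the order of $U_\psi$.

Label each monomial by $(q\bmod16,\ {\bf Z}_3\mbox{ charge})$, so that factors
of $P$ and $\bar P$ do not change the label. The monomials of order 1 have
labels $\pm(3,2)$. Those of order 2 are $|S|^2$, $S^2$, $\psi$, $\chi$, $\xi$
and their conjugates, with the nine distinct labels
\be
(0,0),\quad\pm(6,1),\quad\pm(8,2),\quad\pm(4,0),\quad\pm(0,1).
\ee
The functions $F_X,F_Z,F_1,F_2,F_3$ have labels
\be
(0,0),\quad(9,0),\quad(12,2),\quad(8,0),\quad(0,1).
\ee
The coefficient of $F_I\bar F_J$ in Eq.~(\ref{sugra}) must have the label of
$\bar F_IF_J$. Comparing the lists leaves the following possibilities.
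\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$IJ$&Order needed&Allowed coefficients\\
\hline
$XX$&4&$1,\ |S|^2,\ |S|^4,\ |\psi|^2,\ |\chi|^2,\ |\xi|^2$\\
$XZ$&3&$S^3$\\
$Xi$&2&$P\xi$, for $i=3$ only\\
$ZZ$&2&$1,\ |S|^2$\\
$Zi$&1&$S$, for $i=1$ only\\
$ij$&0&$\delta_{ij}$\\
\hline
\end{tabular}
\end{center}
Each entry may be multiplied by a function of $|\Phi|^2$ and $|P|^2$. For the
constant in the first row this gives $V_\Phi$ and $c_K|P|^2$. Elsewhere the
dependence on $|P|^2$ is suppressed relative to the $c_K$ term by further
powers of $M$.

The $X3$ entry shifts $\alpha_3$ by $O(M^2)$, and the $Z1$ entry shifts
$\beta_1$ by $O(\kappa)$. The terms of order 8 that involve $S$ alone move its
minimum negligibly. What remains is Eq.~(\ref{V}). In particular, $\psi$,
$\chi$ and $\xi$ have no tadpoles and no off-diagonal soft masses.

\subsection*{Finite $L$}

Consider a term with net powers $a$ and $b$ of $\Phi_1$ and $\Phi_2$, and with
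total singlet charge $q$. It is invariant under $g_1$ and $g_2$ if
$16a+q\equiv16b+q\equiv0\pmod L$. At the orders in the singlet fields kept
above, $|q|\leq24$.

Suppose that the term violates the continuous symmetries. If $a\neq b$, then
$|a-b|\geq L$ because $L$ is odd, and the term is suppressed by $\Phi_0^L$.
If $a=b$, it contains $|P|^{|a|}$ with $16|a|\geq L-24$. In either case a
suppression by $M^7$ puts its contribution to $V$ beyond order 8.

During observable inflation $P=O(M^2)$, and $L\geq73$ gives $|a|\geq4$. Also
$\Phi_0^{73}<M^7$ for $\Phi_0\leq0.04$ and $M\geq10^{-14}$. Thus $L\geq73$
suffices for the predictions of Sections~\ref{slow}--\ref{vac}.

Equation~(\ref{V}) holds on the whole sphere $|\Phi|=\Phi_0$ under the
stronger sufficient condition
\be\label{Lglobal}
\Phi_0^{(L-24)/8}\leq M^7 .
\ee
For $\Phi_0=10^{-2}$ and $M=10^{-14}$ this is satisfied by odd $L\geq417$.

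\begin{thebibliography}{99}

\bibitem{inflation} A. H. Guth, Phys. Rev. D {\bf23}, 347 (1981);
A. D. Linde, Phys. Lett. B {\bf108}, 389 (1982);
A. Albrecht and P. J. Steinhardt, Phys. Rev. Lett. {\bf48}, 1220 (1982).

\bibitem{late} L. Randall and S. Thomas, Nucl. Phys. B {\bf449}, 229 (1995);
D. H. Lyth and E. D. Stewart, Phys. Rev. D {\bf53}, 1784 (1996).

\bibitem{eta} E. J. Copeland, A. R. Liddle, D. H. Lyth, E. D. Stewart and
D. Wands, Phys. Rev. D {\bf49}, 6410 (1994);
E. D. Stewart, Phys. Rev. D {\bf51}, 6847 (1995).

\bibitem{data} L. Balkenhol {\it et al.}, arXiv:2512.10613.

\bibitem{CS} J. D. Cohn and E. D. Stewart, Phys. Lett. B {\bf475}, 231 (2000).

\bibitem{SC} E. D. Stewart and J. D. Cohn, Phys. Rev. D {\bf63}, 083519
(2001), hep-ph/0002214.

\bibitem{RG1} G. G. Ross and G. Germ\'an, arXiv:0902.4676.

\bibitem{RG2} G. G. Ross and G. Germ\'an, arXiv:1002.0029.

\bibitem{RGV} G. G. Ross, G. Germ\'an and J. A. V\'azquez, arXiv:1601.03221.

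\bibitem{little} N. Arkani-Hamed, H.-C. Cheng, P. Creminelli and L. Randall,
JCAP {\bf07} (2003) 003;
D. E. Kaplan and N. Weiner, JCAP {\bf02} (2004) 005.

\bibitem{twin} K. Deshpande, S. Kumar and R. Sundrum, arXiv:2101.06275.

\bibitem{mutated} E. D. Stewart, Phys. Lett. B {\bf345}, 414 (1995);
G. Lazarides and C. Panagiotakopoulos, Phys. Rev. D {\bf52}, R559 (1995).

\bibitem{LS} D. H. Lyth and E. D. Stewart, hep-ph/9606412.

\bibitem{DSS} G. Dvali, Q. Shafi and R. Schaefer, Phys. Rev. Lett. {\bf73},
1886 (1994).

\bibitem{EGNP} J. L. Evans, T. Gherghetta, N. Nagata and M. Peloso,
arXiv:1704.03695.

\bibitem{classes} V. Mukhanov, arXiv:1303.3925;
P. Creminelli {\it et al.}, arXiv:1412.0678.

\bibitem{Ahmed} W. Ahmed, O. Ishaque and M. U. Rehman, arXiv:1501.00173.

\bibitem{Planck} Planck Collaboration, Y. Akrami {\it et al.},
Astron. Astrophys. {\bf641}, A10 (2020).

\bibitem{flatten} F. Takahashi, Phys. Lett. B {\bf693}, 140 (2010);
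X. Dong, B. Horn, E. Silverstein and A. Westphal, Phys. Rev. D {\bf84},
026011 (2011);
K. Harigaya and M. Ibe, arXiv:1404.3511.

\bibitem{spike} L. Randall, M. Solja\v{c}i\'c and A. H. Guth, hep-ph/9512439;
J. Garc\'{\i}a-Bellido, A. D. Linde and D. Wands, astro-ph/9605094.

\bibitem{SS} M. Sasaki and E. D. Stewart, Prog. Theor. Phys. {\bf95}, 71
(1996).

\bibitem{new} T. Asaka, K. Hamaguchi, M. Kawasaki and T. Yanagida,
Phys. Rev. D {\bf61}, 083512 (2000);
K. Nakayama and F. Takahashi, JCAP {\bf05} (2012) 035.

\bibitem{Kitano} R. Kitano, Phys. Lett. B {\bf641}, 203 (2006).

\bibitem{groups} H. Ishimori {\it et al.}, Prog. Theor. Phys. Suppl.
{\bf183}, 1 (2010).

\bibitem{anomaly} L. E. Ib\'a\~nez and G. G. Ross, Phys. Lett. B {\bf260},
291 (1991);
T. Banks and M. Dine, Phys. Rev. D {\bf45}, 1424 (1992).

\end{thebibliography}

\end{document}
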